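# The largest Zariski tuples of degree d have size 2^{Θ(d²)}

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of growth of the logarithm of the maximal size of a Zariski tuple of degree $d$. We construct tuples of size $54^{d^2/50-O(d\log d)}$ whose members have pairwise non-homeomorphic complements and the same abelian fundamental group. Conversely, all reduced plane curves of degree $d$ fall into at most $2^{15d^2}$ equisingular deformation classes. For $d$ divisible by 10, we also construct $2^{d^2/25-O(d\log d)}$ deformation classes of irreducible curves with the same singularities.

## 1. Introduction

A *plane curve* is a reduced curve in the complex projective plane. Its *combinatorial type* records the degrees of its components, the topological types of its singular points, and the assignment of local branches to components [ACT]. A *Zariski tuple* is a set of curves $D$ of one combinatorial type for which the pairs $(\mathbb P^2,D)$ are pairwise non-homeomorphic. Let $Z(d)$ be the largest size of a Zariski tuple of degree $d$.

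An *equisingular deformation* is a path of plane curves whose singular points move continuously, stay distinct, and keep their topological types. Let $E(d)$ be the total number of equisingular deformation classes in degree $d$. We use two standard facts ([LR], [Di, Ch. 1]).

* **(E1)** An equisingular deformation is induced by an ambient isotopy. Hence $Z(d)\le E(d)$.
* **(E2)** In a family of plane curve singularities with constant Milnor number, the topological type is constant.

### Previous results

* Artal and Tokunaga [AT] obtained tuples of size linear in $d$.
* Lönne and Penegini [LP] obtained tuples of irreducible curves of size $2^{c\,d^{1/(2+\epsilon)}}$ for infinitely many $d$.
* Shimada [Sh] constructed Zariski $N(k)$-tuples of degree $7+2k$ for $1<k<119$. Here $N(k)$ is the number of $W(E_8)$-orbits of $k$-subsets of the 120 pairs of opposite roots. In degree 127 he obtains $N(60)>2.77\cdot10^{26}$.
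* The fastest growth I know of is due to Degtyarev [De]. He found $2^{2d-o(d)}$ deformation classes of reducible curves of one combinatorial type, and $2^{3d/2-o(d)}$ of irreducible curves. He left open whether they are topologically distinct.

I know of no earlier superexponential lower bound, even for deformation classes, and of no earlier upper bound of the form $2^{O(d^2)}$.

### New results

**Theorem 1.** We have
$$54^{\,d^2/50-O(d\log d)}\ \le\ Z(d)\ \le\ E(d)\ \le\ 2^{15d^2}.$$
In particular, $\log Z(d)$ and $\log E(d)$ are both of exact order $d^2$.

This is a complex counterpart of the $\exp(\Theta(d^2))$ count of isotopy types of smooth real curves by Kharlamov and Orevkov [KO]. The lower bound follows from an explicit statement.

**Theorem 2.** Let $n\ge3$ be odd, and let $r\ge2$ and $m\ge(n-1)/2$ be integers with $rm>n$. There is a Zariski tuple of degree $n+rm$ and size at least
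$$z(n,r)=\frac{r^{\binom{n-1}2}\,(1-1/r)^{(n^2-1)/8}}{2\cdot n!}.$$
Each member consists of a smooth curve and $n$ lines, and has only singularities $A_1$ and $A_{2r-1}$. The complements are pairwise non-homeomorphic, and all have fundamental group $\mathbb Z^n$. Moreover, $Z(d)\ge z(n,r)$ for all $d\ge n+rm$.

To deduce the lower bound in Theorem 1, take $r=3$. Let $n$ be the largest odd integer with $n\le 2d/5$ and $n\equiv d \pmod 3$, and put $m=(d-n)/3$. Then $n=2d/5-O(1)$ and $z(n,3)=54^{n^2/8-O(n\log n)}$. Similarly, $r=2$ gives tuples of size $2^{3d^2/32-O(d\log d)}$ with only nodes and tacnodes.

Theorem 2 also improves Shimada's theorem in each of its degrees $d=7+2k\ge13$. The table uses $m=(n-1)/2$, his values of $N(k)$ for $k\le9$, and the obvious bounds $N(k+1)\le(120-k)N(k)$ and $N(k)\le2^{120}$.

| $d$ | $N(k)$ is at most | $(n,r)$ | $Z(d)$ is at least |
|---|---|---|---|
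| 13 | 5 | (5,4) | 8 |
| 15 | 15 | (5,5) | 34 |
| 17 | 48 | (5,6) | 113 |
| 19–23 | 7388 | (7,4) | 18959 |
| 25–29 | $10^9$ | (9,4) | $5\cdot10^9$ |
| 31–35 | $10^{15}$ | (11,4) | $10^{17}$ |
| 37–41 | $10^{22}$ | (13,4) | $10^{27}$ |
| $\ge43$ | $10^{37}$ | (15,4) | $10^{38}$ |
| 127 | $10^{37}$ | (51,3) | $10^{460}$ |

For comparison, Degtyarev's counts in degree 127 are below $10^{73}$.

For irreducible curves we prove the following. Like Degtyarev's theorem, it concerns deformation classes, and we do not claim that these curves are topologically distinct.

**Theorem 3.** Let $d=5n$ with $n\ge4$ even. Some collection of singularities, all of multiplicity at most 4, is shared by at least
$$\frac{1}{n^2\cdot n!}\binom{n-1}{n/2}^{n}=2^{\,d^2/25-O(d\log d)}$$
equisingular deformation classes of irreducible curves of degree $d$.

The invariant used in §2 is a form of the linking invariant of Guerville-Ballé and Meilhan [GM] and of Shirane's splitting graph [S1]. Shirane applied it to a smooth curve with three lines, and Bannai and Ohno [BO] to quartics with bitangents. For the use of graph manifolds in this setting, compare [S2]. The new point in §2 is that $2^{cd^2}$ values of the invariant are realized in degree $d$.

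## 2. Proof of Theorem 2

Fix lines $L_i=\{\ell_i=0\}$, $1\le i\le n$, with no three concurrent. Put
$$p_{ij}=L_i\cap L_j,\qquad X_k=L_1\cup\dots\cup L_k,\qquad X=X_n,\qquad A=\ell_1\cdots\ell_n.$$

### 2.1. Line bundles on the union of lines

A *gluing datum* on $X_k$ is a family $\varepsilon=(\varepsilon_{ij})_{i\ne j}$ of $r$-th roots of unity with $\varepsilon_{ji}=\varepsilon_{ij}^{-1}$. It defines a line bundle $M_\varepsilon$ on $X_k$. A section of $M_\varepsilon(m)$ is a tuple of sections $g_i\in H^0(L_i,\mathcal O(m))$ with
$$g_j(p_{ij})=\varepsilon_{ij}\,g_i(p_{ij}).$$
Thus $\chi(M_\varepsilon(m))=k(m+1)-\binom k2$. For $k=2q+1$, call $\varepsilon$ *good* if $H^0(M_\varepsilon(q-1))=0$.

**Lemma 4.** Let $n=2q+1$.

(a) If $\varepsilon$ is good, then $M_\varepsilon(m)$ is globally generated for all $m\ge q$.

(b) There are at least $r^{\binom n2}(1-1/r)^{q(q+1)/2}$ good data on $X_n$.

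*Proof.* (a) Since $\chi(M_\varepsilon(q-1))=0$, we have $H^1(M_\varepsilon(q-1))=0$. So for every line $L\not\subset X$, the sections of $M_\varepsilon(q)$ surject onto those of its restriction to the finite scheme $X\cap L$. Hence $M_\varepsilon(q)$ is globally generated, and so are its positive twists.

(b) We use induction on $q$, the case $q=0$ being trivial. Take a good datum on $X_{n-2}$ and extend it to $X_{n-1}$ in any of the $r^{2q-1}$ ways. Put $W=H^0(X_{n-1},M_\varepsilon(q-1))$. The Euler characteristic gives $\dim W\ge q$.

Suppose that $g\in W$ vanishes on $X_{n-2}\cap L_j$, where $j=n-1$ or $j=n$. Then $g|_{X_{n-2}}$ is $\ell_j$ times a section of $M_\varepsilon(q-2)$, so it is zero. Then $g_{n-1}$ has $2q-1$ zeros and degree $q-1$, so $g=0$.

For $j=n-1$ this shows that $g\mapsto g_{n-1}$ is injective, so $\dim W=q$. For $j=n$ it shows that evaluation of $W$ at the $2q$ points $p_{in}$ is given by a $2q\times q$ matrix $P$ of rank $q$.

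Let $Q$ be the evaluation matrix of $H^0(L_n,\mathcal O(q-1))$ at the same points. All its $q\times q$ minors are nonzero. An extension of the datum to $X_n$ is good exactly when
$$\det\big(\operatorname{diag}(\varepsilon_{in})P\ \big|\ Q\big)=\sum_{|I|=q}\pm\det P_I\,\det Q_{I^c}\prod_{i\in I}\varepsilon_{in}\ \ne\ 0 .$$
Choose $I$ with $\det P_I\neq0$, and fix the $\varepsilon_{in}$ with $i\notin I$ in any of the $r^q$ ways. What remains is a nonzero polynomial in $q$ variables, of degree at most one in each. By induction on the number of variables, it is nonzero for at least $(r-1)^q$ choices of roots of unity.

So each good datum on $X_{n-2}$ has at least $r^{4q-1}(1-1/r)^q$ good extensions. Since $\binom n2-\binom{n-2}2=4q-1$, the claim follows. ∎

### 2.2. The curves

Let $\varepsilon$ be good. By Lemma 4(a) and Bertini's theorem, a general section $g$ of $M_\varepsilon(m)$ is nonzero at all $p_{ij}$ and has $m$ simple zeros on each line.

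The powers $g_i^r$ agree at the nodes, so they form a section of $\mathcal O_X(rm)$. It extends to a form $F_0$ on $\mathbb P^2$, because $H^1(\mathbb P^2,\mathcal O(rm-n))=0$. Put
$$F=F_0+AH,\qquad B=\{F=0\},\qquad D_\varepsilon=B\cup X,$$
where $H$ is a general form of degree $rm-n$.

Thus $B$ is a general member of the linear system $\Lambda$ spanned by $F_0$ and the multiples of $A$. The base points of $\Lambda$ are the $nm$ zeros of $g$, and some multiple of $A$ in $\Lambda$ is smooth at all of them. So $B$ is smooth, by Bertini's theorem. It has degree $rm\ge4$, hence positive genus.

The curve $B$ avoids the nodes of $X$ and meets each line in $m$ points with multiplicity $r$. Therefore the combinatorial type of $D_\varepsilon$ does not depend on $\varepsilon$.

### 2.3. The pairs are distinct

The equation $z^r=F$, in the total space of $\mathcal O(m)$, defines a cyclic covering of $\mathbb P^2\setminus B$. Its monodromy character $\omega$ sends the meridian $b$ of $B$, which generates $H_1(\mathbb P^2\setminus B)$, to $\exp(2\pi\sqrt{-1}/r)$.

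Over $L_i\setminus B$ the covering is trivialized by $z=g_i$. Consider a loop in $X\setminus B$ that runs once through $L_i$, $L_j$, $L_k$ in turn. Comparing the trivializations at the three nodes shows that its monodromy is $\theta_{ijk}^{-1}$, where
$$\theta_{ijk}=\varepsilon_{ij}\varepsilon_{jk}\varepsilon_{ki}.$$

Let $h:(\mathbb P^2,D_\varepsilon)\to(\mathbb P^2,D_{\varepsilon'})$ be a homeomorphism. The singular points of these curves are exactly their non-manifold points, so $h$ maps components to components. It maps $B$ to $B'$, the only component of positive genus, and it permutes the lines by some $\sigma\in S_n$.

The class $b$ is the boundary of a generator of $H_2(\mathbb P^2,\mathbb P^2\setminus B)\cong\mathbb Z$. Hence $h_*b=\eta b'$ with $\eta=\pm1$, and
$$\theta'_{\sigma(i)\sigma(j)\sigma(k)}=\theta_{ijk}^{\,\eta}\quad\text{for all distinct } i,j,k. \tag{1}$$

A datum $\varepsilon'$ is determined by $\theta'$ and the $n-1$ values $\varepsilon'_{1j}$. So for a given $\varepsilon$, at most $2\cdot n!\cdot r^{n-1}$ data $\varepsilon'$ satisfy a relation of the form (1). By Lemma 4(b), there are at least $z(n,r)$ good data no two of which are so related. Their curves form a Zariski tuple.

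If we add any number of general lines, the $L_i$ are still recognized as the lines meeting $B$ in exactly $m$ points. The same proof then gives $Z(d)\ge z(n,r)$ for all $d\ge n+rm$.

### 2.4. The complements are distinct

Put $U=\mathbb P^2\setminus D_\varepsilon$ and $U'=\mathbb P^2\setminus D_{\varepsilon'}$. We show that a homeomorphism $h:U\to U'$ already implies (1).

Blow up $r$ times at each point of $B\cap X$, so that the total transform of $D_\varepsilon$ has normal crossings. Let $Y$ be the boundary of a regular neighbourhood of it. Then $Y$ is a union of Seifert pieces of three kinds:

1. A circle bundle over $B$ minus discs, with fibre $b$.
2. For each $i$, a circle bundle $Y_i$ over a sphere with $n-1+m\ge3$ holes. Its fibre is a meridian of $L_i$.
3. For each point of $B\cap X$, a piece over an annulus with one cone point of order $r$. It comes from the last exceptional curve and the attached chain of $r-1$ curves of self-intersection $-2$.

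Any two pieces $Y_i,Y_j$ share exactly one torus. All base orbifolds have negative Euler characteristic, and on each gluing torus the two fibres form a basis of homology. So $Y$ is Haken, this is its JSJ decomposition, and the fibrations of the pieces are unique up to isotopy [Ja].

The end of $U$ is $Y\times[0,\infty)$. So $h$ induces an isomorphism $\pi_1(Y)\to\pi_1(Y')$ of fundamental groups at infinity, compatible with $h_*:H_1(U)\to H_1(U')$. By Waldhausen [Wa], every isomorphism between fundamental groups of closed orientable Haken manifolds is induced by a homeomorphism. After an isotopy, this homeomorphism preserves the pieces and their fibrations.

The three kinds of pieces have different base orbifolds. Hence $Y_i$ goes to $Y'_{\sigma(i)}$ for some $\sigma\in S_n$, the class $b$ goes to $\eta b'$ with $\eta=\pm1$, and meridians of lines go to meridians of lines up to sign. Meridians generate $H_1(U)$, and $\omega$ is trivial on the meridians of lines. So $\omega'\circ h_*=\omega^\eta$. Evaluating on a loop that runs once through $Y_i,Y_j,Y_k$ gives (1).

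### 2.5. The fundamental group

We use a special case of Nori's theorem [No, Prop. 3.27]. Let $C$ be a smooth irreducible curve with $C^2>0$ on a smooth projective surface $S$, and suppose that $C$ meets a curve $T$ transversally. Then the kernel of $\pi_1(S\setminus(C\cup T))\to\pi_1(S\setminus T)$ is abelian.

Apply this on the blow-up of §2.4, with $C$ the strict transform of $B$ and $T$ the reduced total transform of $X$. Here $C^2=rm(rm-n)>0$. So the kernel $K$ of $\pi_1(U)\to\pi_1(\mathbb P^2\setminus X)$ is abelian. It contains $b$.

The system $\Lambda$ embeds $\mathbb P^2\setminus X$, and $B\setminus X$ is a general hyperplane section. So $\pi_1(B\setminus X)\to\pi_1(\mathbb P^2\setminus X)$ is onto [FL, Thm. 1.1]. The meridian $b$ is central in the fundamental group of the normal circle bundle of $B\setminus X$. Hence the centralizer of $b$ in $\pi_1(U)$ surjects onto $\pi_1(\mathbb P^2\setminus X)$. It also contains $K$. So $b$ is central, and $K=\langle b\rangle$.

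The group $\pi_1(\mathbb P^2\setminus X)$ is abelian, by Zariski's theorem on lines in general position. So $\pi_1(U)$ is generated by $b$ and one meridian of each line, and two meridians of the same line differ by a central element. Suitable meridians of $L_i$ and $L_j$ commute near $p_{ij}$. Thus $\pi_1(U)=H_1(U)\cong\mathbb Z^n$. This proves Theorem 2. ∎

## 3. The upper bound

We describe the curves with given singularities by polynomial equations and count solutions by a weighted Bézout theorem. A singular point with Milnor number $\mu$ will cost a factor $d^2C^{\mu}$, for an absolute constant $C$. The factors $d^2$ are compensated by the permutations of singular points of the same kind. We may assume $d\ge2$.

### 3.1. Two lemmas

**Lemma 5.** Give each variable $z_i$ of $\mathbb C^M$ a positive rational number $D(z_i)$. Consider any system of polynomials whose monomials $\prod z_i^{e_i}$ all satisfy $\sum e_i/D(z_i)\le1$. It has at most $\prod D(z_i)$ isolated zeros.

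*Proof.* The hypothesis is preserved by translations, so we may assume that no isolated zero has a vanishing coordinate. Choose a positive integer $k$ such that all $k_i=k/D(z_i)$ are integers, and substitute $z_i=u_i^{k_i}$. The new equations have degree at most $k$, so they have at most $k^M$ isolated zeros by Bézout's theorem. Each original isolated zero gives $\prod k_i$ of these. ∎

For a pair $G=(g_1,g_2)$ of polynomials in $x,y$, let $i_P(G)$ be their intersection number at $P$. The *order* of $G$ at $P$ is the smaller of their two orders.

Let $\nu,\kappa\ge1$ be integers, $\lambda\in\mathbb C$, and $\varphi=c_1x+\dots+c_{\kappa-1}x^{\kappa-1}$. Put
$$H(x,y)=G(x+\lambda y,\,y),\qquad K(x,y)=H(x,\,\varphi(x)+x^\kappa y). \tag{2}$$
Call $(\nu,\kappa,\lambda,\varphi)$ a *step* for $G$ if

* **(S1)** $x^{\kappa\nu}$ divides both entries of $K$, and
* **(S2)** the monomial $y^\nu$ occurs in some entry of $H$.

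For a step, put $G'=K/x^{\kappa\nu}$. A step describes $\kappa$ successive blow-ups at points of order $\nu$.

**Lemma 6.** Assume $i_0(G)<\infty$.

(a) For any step, $G$ has order $\nu$ at the origin, and
$$i_0(G)=\kappa\nu^2+\sum_{t\in\mathbb C} i_{(0,t)}(G').$$
At most $\nu$ terms of the sum are nonzero.

(b) Given $\nu,\kappa,\lambda$, at most one $\varphi$ gives a step.

(c) If $i_0(G)>0$, there is a step with $\lambda\in\{0,\dots,\nu\}$ such that $G'$ has order less than $\nu$ at every point $(0,t)$.

*Proof.* (a) After a linear change of the pair, $y^\nu$ occurs in both entries of $\tilde H=H(x,\varphi+y)$. Condition (S1) says that every monomial $x^iy^j$ of $\tilde H$ has $i+\kappa j\ge\kappa\nu$.

Put $H_k=\tilde H(x,x^ky)/x^{k\nu}$ for $0\le k\le\kappa$. For $k<\kappa$, both entries of $H_k$ have order $\nu$ and contain $y^\nu$. So $H_{k+1}$ is the pair of their strict transforms under the blow-up of the origin, and this chart contains all their points on the exceptional curve.

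For $0<k<\kappa$, the entries of $H_k(0,y)$ are nonzero constant multiples of $y^\nu$. The entries of $H_\kappa(0,y)=G'(0,y)$ have degree $\nu$. Now apply Noether's formula $\kappa$ times: each blow-up lowers the total intersection number by $\nu^2$.

(b) Suppose $\varphi$ and $\varphi'$ both give steps, and $\varphi'-\varphi$ has order $k<\kappa$. Then $H(x,\varphi')=\tilde H(x,\varphi'-\varphi)$ has order exactly $k\nu$, by the description of $H_k(0,y)$. This contradicts (S1) for $\varphi'$.

(c) Let $\nu$ be the order of $G$. The coefficient of $y^\nu$ in $H$ is a nonzero pair of polynomials in $\lambda$ of degree at most $\nu$. So (S2) holds for some $\lambda\in\{0,\dots,\nu\}$, and then $\kappa=1$ gives a step.

By (a), we can choose a step with these $\nu,\lambda$ and maximal $\kappa$. If $G'$ had order at least $\nu$ at $(0,t)$, then $(\nu,\kappa+1,\lambda,\varphi+tx^\kappa)$ would also be a step. ∎

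### 3.2. Trees and their equations

A *tree* $\tau$ will mean a finite rooted ordered tree with integer labels $\nu_v\ge1$, $\kappa_v\ge1$ and $0\le\lambda_v\le\nu_v$ at each vertex $v$. We require that $v$ has at most $\nu_v$ children, and that $\nu_w<\nu_v$ for each child $w$. The *weight* of $\tau$ is $|\tau|=\sum_v\kappa_v\nu_v^2$.

A *forest* $\mathcal F=\{\tau_1,\dots,\tau_s\}$ is a finite multiset of trees, possibly empty. Put $|\mathcal F|=\sum|\tau_j|$, and let $\delta_\tau$ be the multiplicity of $\tau$ in $\mathcal F$.

Let $V$ be the space of polynomials $f(x,y)$ of degree at most $d$, and put $N=\dim V=\binom{d+2}2$. Let $V^\circ$ be the open set of those whose homogenization defines a reduced curve of degree $d$ with no singular point at infinity. Every deformation class meets $V^\circ$. On $V^\circ$, the sum $\mu(f)$ of the Milnor numbers of the curve is Zariski upper semicontinuous and at most $(d-1)^2$.

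To a forest $\mathcal F$ we attach the following unknowns:

* a polynomial $f\in V$;
* a point $(a_j,b_j)$ for each tree $\tau_j$;
* for each vertex $v$, the coefficients $c_{v,1},\dots,c_{v,\kappa_v-1}$ of a polynomial $\varphi_v$, and a number $t_w$ for each child $w$ of $v$.

We say that the unknowns in the last item *belong to* $v$.

At the root $v$ of $\tau_j$, put $G_v=(f_x,f_y)(a_j+x,b_j+y)$. Given $G_v$, define $H_v$ and $K_v$ by (2). Let $G'_v$ be the polynomial part of $K_v/x^{\kappa_v\nu_v}$. For each child $w$ of $v$, put $G_w=G'_v(x,t_w+y)$.

The *equations of* $\mathcal F$ say that $f(a_j,b_j)=0$ for all $j$, and that for each $v$ the coefficients of $x^\alpha y^\beta$ in $K_v$ vanish for $\alpha<\kappa_v\nu_v$.

Let $I_{\mathcal F}$ be the Zariski open subset of their solution set on which:

* $f\in V^\circ$ and $\mu(f)\le|\mathcal F|$;
* (S2) holds at every vertex;
* the points $(a_j,b_j)$ are distinct, and the numbers $t_w$ of siblings are distinct.

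On $I_{\mathcal F}$, Lemma 6(a) shows that $(a_j,b_j)$ is a singular point with Milnor number at least $|\tau_j|$. Since $\mu(f)\le|\mathcal F|$, equality holds and there are no other singular points. We obtain three properties.

1. By (E2), each connected component of $I_{\mathcal F}$ maps into one deformation class.
2. The projection $I_{\mathcal F}\to V$ has finite fibres. Indeed, given $f$, there are finitely many choices of the $(a_j,b_j)$. Then, inductively, $\varphi_v$ is unique and each $t_w$ has finitely many possible values, by Lemma 6(a),(b).
3. Every $f\in V^\circ$ is in the image of some $I_{\mathcal F}$ with $|\mathcal F|\le(d-1)^2$. To see this, apply Lemma 6(c) recursively at each singular point, taking the zeros $(0,t)$ of $G'$ as children.

### 3.3. Degrees of the equations

Write $v\preceq u$ if $u$ equals $v$ or is a descendant of $v$. Put
$$R_v=\sum_{u\succeq v}\kappa_u\nu_u .$$
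Give the unknowns belonging to $v$ the *heights* $h(c_{v,i})=i$ and $h(t_w)=\kappa_v$.

Each equation is linear in $f$, and has degree at most $d$ in the unknowns $a_j,b_j$. Apart from these, an equation at the vertex $u$ involves only unknowns belonging to vertices $v\preceq u$.

**Claim.** In each monomial of an equation at $u$, the unknowns belonging to a vertex $v\preceq u$ have total height less than $R_v$.

To prove this, follow a single term through the substitutions. A term of $G_v$ of degree $\gamma_v$ in $x,y$ produces terms of $K_v$ with a factor $x^{\alpha_v}y^{\beta}\prod_i c_{v,i}^{e_i}$, where
$$\alpha_v\ge\gamma_v,\qquad \alpha_v\ge\sum_i ie_i+\kappa_v\beta .$$
On passing to a child $w$, the term acquires a power of $t_w$ with exponent at most $\beta$. So the total height at $v$ is at most $\alpha_v$.

The resulting term of $G_w$ has degree $\gamma_w\ge\alpha_v-\kappa_v\nu_v$. Hence $\alpha_v\le\kappa_v\nu_v+\alpha_w$. A term contributing to an equation at $u$ has $\alpha_u<\kappa_u\nu_u$. Summing along the path from $v$ to $u$ gives $\alpha_v<R_v$, which proves the claim.

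Now set $D=3$ for the coefficients of $f$, and $D=3d$ for $a_j$ and $b_j$. For an unknown $z$ belonging to $v$, set
$$D(z)=3\cdot2^{\nu_v}R_v/h(z).$$
The labels $\nu_v$ along a path are distinct. So for each monomial of an equation, the sum in Lemma 5 is at most $\frac13+\frac13+\frac13\sum_{\nu\ge1}2^{-\nu}=1$.

We estimate the product of the numbers $D(z)$. Fix $v$, omit it from the notation, and put $\rho=2^{-\nu}R$. Then $D(z)=3\cdot4^\nu\rho/h(z)$. At most $\kappa-1+\nu\le\kappa\nu$ unknowns belong to $v$. Using $\rho^{\kappa-1}/(\kappa-1)!\le \mathrm e^\rho$ for the $c_i$, and $\rho\le \mathrm e^{\rho/2}$ for each $t_w$, we get
$$\prod_{z\text{ belonging to }v}D(z)\le(3\cdot4^\nu)^{\kappa\nu}\,\mathrm e^{\rho}\,\mathrm e^{\nu\rho/2}\le12^{\kappa\nu^2}\mathrm e^{(1+\nu/2)\rho}.$$
Since $\sum_{\nu\ge1}(1+\nu/2)2^{-\nu}=2$, we also have
$$\sum_v(1+\nu_v/2)\rho_v=\sum_u\kappa_u\nu_u\sum_{v\preceq u}(1+\nu_v/2)2^{-\nu_v}\le2|\mathcal F| .$$
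Restrict $f$ to an affine subspace of $V$ of codimension $k$. By Lemma 5, the equations of $\mathcal F$ then have at most
$$3^{N-k}(9d^2)^s(12\mathrm e^2)^{|\mathcal F|} \tag{3}$$
isolated solutions.

### 3.4. Counting classes

For $0\le k\le N$, choose a general affine subspace $V_k\subset V$ of codimension $k$.

Consider a deformation class that meets the image of $I_{\mathcal F}$. By property 1, its preimage $J$ is a union of connected components of $I_{\mathcal F}$. Put $k=\dim J$. By property 2, the part of $J$ lying over $V_k$ is finite and nonempty. Since $J$ is open in the solution set, these points are isolated solutions over $V_k$.

The group $\prod_\tau S_{\delta_\tau}$, which permutes identical trees, acts on these points. It acts freely because the $(a_j,b_j)$ are distinct. So the class accounts for at least $\prod_\tau\delta_\tau!$ of the solutions counted in (3). Summing over $k$ and $\mathcal F$, and using property 3, we obtain
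$$E(d)\le\tfrac32\,3^N\sum_{|\mathcal F|\le(d-1)^2}(12\mathrm e^2)^{|\mathcal F|}\prod_\tau\frac{(9d^2)^{\delta_\tau}}{\delta_\tau!}.$$
In this sum, $(12\mathrm e^2)^{|\mathcal F|}\le(384\mathrm e^2)^{(d-1)^2}32^{-|\mathcal F|}$. Extending the sum to all forests gives
$$E(d)\le\tfrac32\,3^N(384\mathrm e^2)^{(d-1)^2}\exp(9d^2T),\qquad T=\sum_\tau32^{-|\tau|}.$$

A tree is determined by the list, in depth-first order, of the quadruples $(\nu_v,\kappa_v,\lambda_v,\text{number of children of }v)$. Therefore $T\le S+S^2+\cdots$, where
$$S=\sum_{\nu,\kappa\ge1}(\nu+1)^2\,32^{-\kappa\nu^2}=\frac4{31}+\frac9{32^4-1}+\dots<0.13 .$$
So $T<0.15$, and
$$\log_2E(d)\le0.6+0.8(d+1)(d+2)+11.5(d-1)^2+2d^2<15d^2 .$$
This completes the proof of Theorem 1. ∎

## 4. Irreducible curves: proof of Theorem 3

We encode a directed graph in the singular points of a curve $B^2=A^5$, where $A$ is a product of lines. We then show that the lines and the graph persist under every equisingular deformation.

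### 4.1. A local computation

**Lemma 7.** Let $A,B$ be coprime germs vanishing at $P$, and put $f=B^2-A^5$. Suppose that the leading form of $f$ is the square of a product of $\beta\in\{1,2\}$ pairwise non-proportional linear forms. Then $B$ has $\beta$ smooth transversal branches. If one of them has intersection number $a$ with $A$, then after blowing up $P$ the strict transform of $f$ has type $v^2=u^{5a-2\beta}$ at the corresponding point.

In particular, the topological type of $f$ determines the numbers $a$, and hence their sum $I_P(A,B)$.

*Proof.* The germ $A^5$ has order at least 5, so $B^2$ and $f$ have the same leading form. This gives the first assertion.

On the blow-up, choose coordinates in which $u=0$ is the exceptional curve and $v=0$ is the strict transform of the branch. Then $B=u^\beta v\cdot\text{unit}$ and $A=u^a\cdot\text{unit}+uv\,\xi$ for some germ $\xi$. So
$$f/u^{2\beta}=v^2\cdot\text{unit}-u^{5-2\beta}\,(u^{a-1}\cdot\text{unit}+v\xi)^5 .$$
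Give $u$ weight 1 and $v$ weight $(5a-2\beta)/2$, which exceeds $a-1$. The part of lowest weight is then $c_1v^2-c_2u^{5a-2\beta}$ with $c_1c_2\ne0$. ∎

### 4.2. Construction

Let $n\ge4$ be even, and keep the notation $L_i,\ell_i,p_{ij},X,A$ of §2. Let $\Gamma$ be a directed graph on $\{1,\dots,n\}$ in which each vertex has arrows to exactly $n/2$ other vertices. Pairs of opposite arrows are allowed. There are $\binom{n-1}{n/2}^n$ such graphs.

Choose a form $h_i$ of degree $n/2+2$ with simple zeros on $L_i$, located at the points $p_{ij}$ with $i\to j$ and at two smooth points of $X$. Put
$$B=\sum_i(A/\ell_i)^2h_i+AH,$$
where $H$ is a general form of degree $3n/2$. Thus $\deg B=5n/2$.

On $L_i$ we have $B=(A/\ell_i)^2h_i$. So the curve $B=0$ meets $X$ transversally at $2n$ points, and otherwise only at the $p_{ij}$. With $w=A/(\ell_i\ell_j)$, the quadratic part of $B$ at $p_{ij}$ is
$$w^2h_i\,\ell_j^2+wH\,\ell_i\ell_j+w^2h_j\,\ell_i^2,$$
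where the coefficients are evaluated at $p_{ij}$. It is nondegenerate for general $H$, so $B$ has a node there.

The intersection number of $B$ with $L_i$ at $p_{ij}$ is 3 if $i\to j$, and 2 otherwise. So a branch of $B$ at $p_{ij}$ is tangent to $L_i$ exactly when $i\to j$. A branch has $a=3$ if it is tangent to $L_i$ or $L_j$, and $a=2$ otherwise. Also $B$ is reduced, because each of its components meets $X$.

Let $D_\Gamma=\{f=0\}$ be a general member of the pencil spanned by $B^2$ and $A^5$. After rescaling, $f=B^2-A^5$. By Bertini's theorem and the computation in Lemma 7, its singular points are:

* $2n$ points of type $A_4$;
* the quadruple points $p_{ij}$. Each is a union of two double points with distinct tangents, of type $A_7$ (if $a=2$) or $A_{12}$ (if $a=3$). The number of $A_{12}$'s equals the number of arrows between $i$ and $j$.

The general member of the pencil is irreducible. Otherwise, by Bertini's theorem, it would be a union of at least two members of another pencil with the same base points. This is impossible, since it is unibranch at the $A_4$ points.

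The total number of arrows is fixed. So the collection of singularities depends only on the number of pairs of opposite arrows, which takes at most $n^2$ values. Each isomorphism class contains at most $n!$ graphs. Theorem 3 therefore follows from the next statement.

**Proposition 8.** If $D_\Gamma$ and $D_{\Gamma'}$ are joined by an equisingular deformation, then $\Gamma\cong\Gamma'$.

### 4.3. The shape of the equation persists

Call a morphism from a smooth quasi-projective variety to a smooth curve *admissible* if it is surjective with connected general fibre. We use two known results, both recalled in [CE, §1].

* **(F1)** An admissible map $U\to C$ induces a surjection $\pi_1(U)\to\pi_1^{\rm orb}(C)$ with finitely generated kernel. Here the order of a point of $C$ is the gcd of the multiplicities in its fibre.
* **(F2)** (Catanese [Ca, Lemma 3.2 and Thm. 5.4].) Let $U$ be smooth, quasi-projective and not complete. Every surjection with finitely generated kernel from $\pi_1(U)$ onto a free group of rank at least 2 is induced, up to an isomorphism of the target, by an admissible map to an affine curve.

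The descent argument in the next proof is a special case of the main theorem of [CE].

**Lemma 9.** Let $D'=\{f'=0\}$ be equisingularly deformation equivalent to $D_\Gamma$. Then $f'=B'^2-A'^5$ for coprime forms with $\deg A'=n$. Moreover, $A'$ has multiplicity at least 2 at every quadruple point of $D'$.

*Proof.* The map $A^5/f:\mathbb P^2\setminus D_\Gamma\to\mathbb C$ is admissible. Its fibres over $0$ and $-1$ have multiplicities 5 and 2. No other fibre is multiple, because the other members of the pencil are reduced at the $A_4$ points. So the orbifold group is $G=\mathbb Z/2*\mathbb Z/5$. A meridian of $D_\Gamma$ maps to a loop around infinity. This element has cyclically reduced length 2, so it is not a proper power.

Put $U'=\mathbb P^2\setminus D'$. By (E1) and (F1), the curve $D'$ is irreducible, and there is a surjection $\psi:\pi_1(U')\to G$ with finitely generated kernel $K$. The image of a meridian is not a proper power.

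The subgroup $[G,G]$ is free of rank 4 and has index 10. Let $\tilde U\to U'$ be the corresponding cyclic covering. By (F2), there is an admissible map $\Psi:\tilde U\to C$ inducing the surjection $\pi_1(\tilde U)\to[G,G]$. The universal cover of $C$ is a disc $\Delta$.

Let $\sigma$ be a deck transformation of $\tilde U$. The fundamental group of a general fibre of $\Psi$ maps into $K$, which is normal in $\pi_1(U')$. So the restriction of $\Psi\circ\sigma$ to that fibre lifts to $\Delta$. It is therefore constant, since bounded holomorphic functions on a connected algebraic curve are constant. Thus $\sigma$ descends to an automorphism of $C$.

It follows that $G$ acts on $\Delta$, extending the deck action of $[G,G]$, and that $\Psi$ lifts to an equivariant map from the $G$-covering of $U'$ to $\Delta$. The action is faithful, because $G$ has no nontrivial finite normal subgroup.

So $\Delta/G=C/(\mathbb Z/10)$ is an affine curve with orbifold group $\mathbb Z/2*\mathbb Z/5$. By uniqueness of free product decompositions, it is $\mathbb C$ with two cone points, of orders 5 and 2. We place them at $0$ and $-1$. We obtain a morphism $\Phi:U'\to\mathbb C$ which induces $\psi$, and whose fibres over $0$ and $-1$ are divisible by 5 and 2.

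Write $\Phi=Q/f'^{\,s}$ with $s\ge1$ and $Q$ prime to $f'$. A meridian of $D'$ maps to an $s$-th power, so $s=1$. Hence $Q=A'^5$ and $Q+f'=B'^2$ for coprime forms $A',B'$.

Every common zero of $A'$ and $B'$ is a singular point of $D'$. By Lemma 7, the numbers $a$ there are the same as at the corresponding point of $D_\Gamma$. Every singular point of $D_\Gamma$ contributes positively to $A\cdot B$, and $A'\cdot B'=A\cdot B=5n^2/2$. So every singular point of $D'$ is a common zero of $A'$ and $B'$.

At a quadruple point, $A'$ meets each of two transversal branches of $B'$ with multiplicity at least 2. Hence $A'$ is not smooth there. ∎

### 4.4. Proof of Proposition 8

Let $D_t$, $0\le t\le1$, be the deformation, and let $p_{ij}(t)$ be its quadruple points, labelled by continuity from $t=0$. Lemma 9 gives a divisor $A_t$ of degree $n$ that is singular at all $p_{ij}(t)$.

Let $\Omega$ be the set of $t$ for which there are distinct lines $L_i(t)$ with $p_{ij}(t)=L_i(t)\cap L_j(t)$ for all $i\ne j$. Then $0\in\Omega$. Since $2(n-1)>n$, Bézout's theorem gives the following.

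> (∗) For $t\in\Omega$, the only effective divisor of degree $n$ singular at all $p_{ij}(t)$ is $\sum_i L_i(t)$.

*The set $\Omega$ is closed.* At a limit point $t$ of $\Omega$, there are limit lines $L_i(t)$ containing all the points $p_{ij}(t)$, $j\neq i$. Suppose $L_i(t)=L_j(t)$. Each other line $L_k(t)$ contains two distinct points $p_{ik}(t),p_{jk}(t)$ of this line, so all the lines coincide. This line meets the irreducible curve $D_t$ with total multiplicity at least $4\binom n2>5n$, a contradiction.

*The set $\Omega$ is open.* Let $t\to t_0\in\Omega$. By (∗) and compactness of the space of divisors of degree $n$, we have $A_t\to\sum_i L_i(t_0)$. So $A_t$ is reduced for $t$ near $t_0$.

By the genus formula, a reduced curve of degree $n$ with at least $\binom n2$ singular points consists of $n$ lines in general position. Label the lines of $A_t$ so that $L_i(t)\to L_i(t_0)$. Then $L_i(t)\cap L_j(t)$ is a quadruple point of $D_t$ close to $p_{ij}(t_0)$, so it is $p_{ij}(t)$.

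Thus $\Omega=[0,1]$. The lines $L_i(t)$ move continuously, and $A_t=\sum_i L_i(t)$.

Define a directed graph $\Gamma_t$ by putting $i\to j$ when $L_i(t)$ lies in the tangent cone of $D_t$ at $p_{ij}(t)$. The multiplicity at $p_{ij}(t)$ is constant, so the tangent cone varies continuously. Hence the presence of each arrow is a closed condition on $t$.

The number of arrows is the number of branches with $a=3$, which is constant by Lemma 7. So the sets $\{t:\Gamma_t=\Gamma''\}$, for the possible graphs $\Gamma''$, form a finite partition of $[0,1]$ into closed sets. Hence $\Gamma_t$ is constant.

Finally, $\Gamma_0=\Gamma$. By (∗), the lines $L_i(1)$ are a permutation of the lines used to construct $D_{\Gamma'}$, so $\Gamma_1\cong\Gamma'$. This proves Proposition 8 and Theorem 3. ∎
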